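\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,eucal,mathtools}
\usepackage[margin=1.0in]{geometry}
\usepackage[all]{xy}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Cat}{\mathcal{C}\mathrm{at}_\infty}
\newcommand{\N}{\mathrm{N}}
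\newcommand{\ac}{\operatorname{ac}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Grid}{\mathrm{Grid}}
\newcommand{\Cpt}{\mathrm{Cpt}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\cart}{\mathrm{cart}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{A short proof of the gluing theorem for restricted nerves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Liu and Zheng on composing two
directions of a Cartesian multisimplicial nerve, in its general form for
$\infty$-categories with additional, possibly reversed, directions. Passing
to slices reduces the theorem to the finality of a single object. For
commutative grids, finality follows by appending one column. It is inherited
by Cartesian grids through a retraction given by one fiber product formula.
\end{abstract}

\maketitle

\tableofcontents

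\section*{Introduction}

To define $f_!$ for a separated morphism of finite type, one factors $f$ into
an open immersion and a proper morphism, and composes the two functors that
are available for these. Deligne \cite[Section 3]{Del} showed how to obtain a
pseudofunctor from this recipe. Liu and Zheng \cite{LZ} solved the
corresponding problem for functors with values in an $\infty$-category, and
their theorem underlies the constructions of six operations in
\cite{LZ2,Man}. The purpose of this article is to give a short proof of it.

We first recall the statement for an ordinary category $\cC$. Given sets
$\cE_1,\dots,\cE_k$ of morphisms containing the identities, write
$\delta_k^*\cC^\cart_{\cE_1,\dots,\cE_k}$ for the following simplicial set.
An $n$-simplex is a diagram $[n]^k\to\cC$ whose arrows in direction $i$ lie
in $\cE_i$ and whose squares in any two distinct directions are Cartesian.
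Call a set $\cE$ of morphisms \emph{admissible} if it contains the
identities, is stable under pullback, and satisfies
$q\in\cE\Leftrightarrow p\circ q\in\cE$ whenever $p\in\cE$.

\begin{theorem}[Special case of Theorem \ref{4th:main}]\label{0th:main}
Let $\cC$ be a category with pullbacks, let $k\ge2$, and let
$\cE_0,\dots,\cE_k$ be sets of morphisms containing the identities. Suppose
that
\begin{enumerate}
\item $\cE_0$ is stable under composition and contains $\cE_1$ and $\cE_2$,
which are admissible;
\item each member of $\cE_0$ has the form $p\circ q$ with $p\in\cE_1$ and
$q\in\cE_2$;
\item $\cE_3,\dots,\cE_k$ are stable under pullback by $\cE_1$.
\end{enumerate}
Then restriction to the diagonal of the first two directions is a categorical
equivalence
\[\delta_k^*\cC^\cart_{\cE_1,\cE_2,\cE_3,\dots,\cE_k}\to
\delta_{k-1}^*\cC^\cart_{\cE_0,\cE_3,\dots,\cE_k}.\]
\end{theorem}

This is \cite[Theorem 0.1]{LZ}. Theorem \ref{4th:main} is the general form
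\cite[Theorem 5.4]{LZ}, with its hypotheses unchanged. There $\cC$ is an
$\infty$-category in which only some pullbacks exist, admissibility is
weakened, and any of the additional directions may be reversed.

The proof rests on three observations. First, the theorem can be tested on
slices, where it asserts that one object is final. On a slice the additional
directions disappear. Second, if all commutative squares are allowed, then a
cocone to that object is obtained by appending a single column to each grid.
Only chains of morphisms need to be compactified for this. Third, finality
passes to retracts. So there is no need to invert the inclusion of Cartesian
grids into commutative grids, and it is enough to retract onto them. The
retraction comes from the formula
\begin{equation}\label{0eq:formula}
\widetilde x(v,h)=x(v)\times_{x(v\vee h)}x(h),
\end{equation}
where $x\colon[n]\times[n]\to\cC$ is a grid and $v,h$ are the upper right and
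lower left corners of a rectangle. Regarding $v$ as a vertical variable and
$h$ as a horizontal one, we get squares that are one truncation level closer
to being Cartesian than those of $x$.

The original proof uses a machine for constructing functors from contractible
families of choices, compactifications of triangular diagrams, the lattice of
up-sets of $[n]\times[n]$ together with a family of sections, and a series of
inner anodyne inclusions \cite[Sections 2, 4, 5, 6]{LZ}. None of these is
needed here, and we use no result of \cite{LZ}. Apart from elementary
properties of limits, our inputs are the five standard facts listed in Section
\ref{1ss}. We do not reprove the intermediate results
\cite[Theorems 4.15, 5.1]{LZ}, which concern more general tilings.

Several ideas are nevertheless borrowed. The passage through commutative
grids, the filtration by truncation level, and the control of the additional
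directions by the last vertex come from \cite{LZ}. The objects
\eqref{0eq:formula} occur among the values of the right Kan extensions used
there. Cofilteredness of compactifications goes back to \cite{Del}. Chowdhury
\cite{Cho} reworks the case of two directions by the method of \cite{LZ}.
Cnossen, Lenz, and Linskens \cite{CLL} obtain the application to six
operations from a universal property of $(\infty,2)$-categories of spans.
They also give a simple proof that the factorizations of one morphism form a
weakly contractible category; compare Lemma \ref{2le:cpt}.

The language of bisimplicial spaces is used for related questions by Juran
\cite{Jur}, by Raptis and Steimle \cite{RS}, who give a new proof of
\cite[Theorem 4.27]{LZ}, and by Fisher \cite{Fis}. The last work is the
closest to ours. It rederives a number of results of Liu and Zheng
model-independently, and proves gluing for factorization systems. It also
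obtains the passage from Cartesian to commutative squares when one class
consists of all morphisms and the other is left cancellable and truncated.
This is deduced from a computation of the general case in terms of $K$-theory
(see also \cite{DK}), which then vanishes by repeated looping. Formula
\eqref{0eq:formula} may be viewed as a way to perform that looping directly on
grids. To our knowledge, the reduction to finality and its combination with
this retraction are new.

Section \ref{1ss} contains two reduction lemmas. Section \ref{2ss} treats
commutative grids, and Section \ref{3ss} constructs the retraction. The
theorem is proved in Section \ref{4ss}.

\subsection*{Conventions}
We follow \cite{HTT} and identify ordinary categories with their nerves. All
$\infty$-categories under study are small in a fixed universe. Subcategories
are replete, and are called \emph{wide} if they contain all objects. We write
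$\Map(\cC,\cD)$ for the maximal $\infty$-groupoid in $\Fun(\cC,\cD)$. The
first coordinate of a product is drawn vertically. The \emph{gap map} of a
square
\[\xymatrix@=1.3pc{w\ar[r]\ar[d]&u\ar[d]\\u'\ar[r]&u''}\]
is the map $w\to u\times_{u''}u'$, when this pullback exists. A morphism $f$
is \emph{$i$-truncated} if the fibers of $\Map(t,f)$ are $i$-truncated for all
objects $t$, and \emph{truncated} if this holds for some $i\ge-2$. The
$(-2)$-truncated morphisms are the equivalences.

\section{Simplicial spaces and $\infty$-categories}\label{1ss}

In this section, we list the facts that we take from the literature and
derive two criteria for categorical equivalence. For an $\infty$-category
$\cC$, let $\N(\cC)$ be the simplicial space $[n]\mapsto\Map([n],\cC)$.

\begin{enumerate}[(F1)]
\item The functor $\N$ identifies $\Cat$ with the $\infty$-category of
complete Segal spaces. It has a left adjoint $\ac$, defined on all simplicial
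spaces, which preserves finite products (\cite[Theorem 7.2]{Rez},
\cite[Section 4]{JT}). Complete Segal spaces are defined by finite limit
conditions, so $\N$, and hence the formation of mapping spaces, commutes with
filtered colimits.

\item Call a map of simplicial spaces a \emph{categorical equivalence} if
$\ac$ inverts it. For simplicial sets, viewed as discrete simplicial spaces,
this is the usual notion. For an $\infty$-category $\cC$, viewed as a
simplicial set, the map $\cC\to\N(\cC)$ is a categorical equivalence
\cite[Proposition 4.10, Theorem 4.11]{JT}.

\item Base change along a right fibration $\cD'\to\cD$ preserves colimits in
$(\Cat)_{/\cD}$ (a consequence of \cite[Proposition 3.3.1.3]{HTT}; see also
\cite{AF}).

\item Let $\cD'\to\cD$ be a right fibration and let $T_0\subseteq T$ be a
full subcategory containing a final object of $T$. Then
\[\Fun(T,\cD')\xrightarrow{\sim}
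\Fun(T,\cD)\times_{\Fun(T_0,\cD)}\Fun(T_0,\cD')\]
\cite[Proposition 4.1.1.3, Corollary 2.1.2.9]{HTT}.

\item An $\infty$-category in which every finite diagram admits a cone is
weakly contractible \cite[Lemma 5.3.1.18]{HTT}.
\end{enumerate}

We write $\delta^*$ for the diagonal of a multisimplicial space.

\begin{lemma}\label{1le:diagonal}
Let $Z\to Z'$ be a map of $(1+r)$-simplicial spaces. If
$Z_{\bullet,n_1,\dots,n_r}\to Z'_{\bullet,n_1,\dots,n_r}$ is a categorical
equivalence for all $n_1,\dots,n_r$, then so is $\delta^*Z\to\delta^*Z'$.
\end{lemma}

\begin{proof}
The co-Yoneda lemma, applied in each degree, gives
\[\delta^*Z\simeq\int^{[n_1],\dots,[n_r]}Z_{\bullet,n_1,\dots,n_r}\times
\Delta^{n_1}\times\dots\times\Delta^{n_r}.\]
The functor $\ac$ preserves colimits and finite products.
\end{proof}

For a map $X\to\N(\cU)$ and an object $z$ of $\cU$, put
$X_{/z}=X\times_{\N(\cU)}\N(\cU_{/z})$.

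\begin{lemma}\label{1le:slice}
Let $X\to\N(\cU)$ be a map of simplicial spaces which is an equivalence in
degree $0$. Suppose that, for each object $z$ of $\cU$, the vertex $\id_z$ is
a final object of $\ac(X_{/z})$. Then $\ac(X)\to\cU$ is an equivalence.
\end{lemma}

\begin{proof}
Consider the natural functor $\ac(X_{/z})\to\ac(X)\times_\cU\cU_{/z}$. Both
sides preserve colimits in the variable $X$ over $\N(\cU)$, the right side by
(F3). The functor is an equivalence for $X=\Delta^n$, since $\N$ is fully
faithful and preserves pullbacks. It is therefore always an equivalence.

Every object of $\ac(X)$ comes from a vertex of $X$, that is, from an object
of $\cU$. For such an object $a$ and a morphism $f\colon a\to z$ of $\cU$, the
space of maps from $(a,f)$ to $(z,\id_z)$ in $\ac(X)\times_\cU\cU_{/z}$ is the
fiber of $\Map_{\ac(X)}(a,z)\to\Map_\cU(a,z)$ over $f$. It is contractible by
hypothesis. Thus $\ac(X)\to\cU$ is fully faithful, and it is essentially
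surjective.
\end{proof}

\section{Descent for commutative grids}\label{2ss}

In this section, no square is required to be Cartesian. The main result is
Theorem \ref{2th:descent}, a version of \cite[Theorem 4.21]{LZ}.

\begin{definition}
A \emph{pair} in an $\infty$-category $\cC$ consists of two subcategories
$P,I$ with the same objects. A \emph{grid} of shape $(V,H)$, where $V,H$ are
$\infty$-categories, is a functor $V\times H\to\cC$ sending vertical morphisms
$(f,\id)$ into $P$ and horizontal morphisms $(\id,f)$ into $I$. A
\emph{$(P,I)$-square} is a grid of shape $([1],[1])$.

Let $\Grid(V,H)\subseteq\Fun(V\times H,\cC)$ be the subcategory of grids and
natural transformations with components in $P$. Let $X(\cC)$ be the simplicial
space whose $n$-simplices are the grids of shape $([n],[n])$. Restriction to
the diagonal gives a map $X(\cC)\to\N(\cC)$.
\end{definition}

\begin{remark}\label{2re:formal}
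The construction $X$ is functorial for functors respecting the pairs, and it
preserves products. Exchanging $P$ and $I$ does not change
$X(\cC)\to\N(\cC)$, as one sees by transposing grids. If $\cC_{/z}$ is given
the inverse images of $P$ and $I$, then $X(\cC)_{/z}\simeq X(\cC_{/z})$. This
follows from (F4), because the diagonal of $[n]\times[n]$ contains the final
object.
\end{remark}

\begin{theorem}\label{2th:descent}
Let $P,I$ be wide subcategories of an $\infty$-category $\cU$ such that
\begin{enumerate}[(a)]
\item every morphism of $\cU$ is a composite $p\circ q$ with $p$ in $P$ and
$q$ in $I$;
\item $P$ has pullbacks, and the inclusion $P\subseteq\cU$ preserves them.
\end{enumerate}
Then $\ac X(\cU)\to\cU$ is an equivalence.
\end{theorem}

Conditions (a) and (b) pass to slices. By Lemma \ref{1le:slice} and Remark
\ref{2re:formal}, it is therefore enough to assume that $\cU$ has a final
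object $z$ and to show that $z$ is final in $B=\ac(X)$, where $X=X(\cU)$. We
keep this notation until the end of the proof.

\begin{construction}\label{2cs:hat}
A grid $x$ of shape $(V,H)$ gives a map $\N(V)\times\N(H)\to X$, namely
$(\sigma,\tau)\mapsto x\circ(\sigma\times\tau)$. Applying $\ac$, we get a
functor $V\times H\to B$. A functor $W\to\Grid(V,H)$ is the same as a grid of
shape $(W\times V,H)$. So the Yoneda lemma gives a functor
\[\beta\colon\Grid(V,H)\to\Fun(V\times H,B),\]
natural in $V$ and $H$. On $X_n\subseteq\Grid([n],[n])$, the composite of
$\beta$ with restriction to the diagonal is the unit map $X_n\to\Map([n],B)$.
\end{construction}

\begin{notation}
Let $\cP$ be the full subcategory of $P$ on the objects whose morphism to $z$
lies in $P$. Then $\cP\simeq P_{/z}$. By (b), $\cP$ has finite limits and
$\cP\subseteq\cU$ preserves them.

Write $[n]^\triangleright=\{0<\dots<n<\infty\}$. Let
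$\Cpt_n\subseteq\Grid([n],[n]^\triangleright)$ be the subcategory of grids
whose last column $[n]\times\{\infty\}$ lies in $\cP$, with the morphisms that
restrict to equivalences on $[n]\times[n]$. Forgetting the last column gives a
functor $\Cpt_n\to X_n$, natural in $[n]$.
\end{notation}

\begin{lemma}\label{2le:cpt}
The fibers of $\Cpt_n\to X_n$ are weakly contractible. Hence $X_n$ is the
classifying space of $\Cpt_n$.
\end{lemma}

\begin{proof}
Fix $x\in X_n$ and let $c=x(-,n)$ be its last column. Let $\cM$ be the
$\infty$-category of functors $t\colon[n]\to\cP$ equipped with a natural
transformation $c\to t$ in $\Fun([n],\cU)$. It has finite limits, because
$\cP$ has them and $\cP\subseteq\cU$ preserves them. The fiber over $x$ is the
full subcategory $\cM'\subseteq\cM$ on which $c\to t$ has components in $I$.

We claim that each object $c\to t$ of $\cM$ receives a morphism from an object
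$c\to t'$ of $\cM'$. We construct $c_a\to t'_a\to t_a$ by descending induction
on $a\in[n]$. Put $m_n=t_n$. For $a<n$, put
$m_a=t_a\times_{t_{a+1}}t'_{a+1}$, a pullback in $\cP$ and hence in $\cU$. Use
(a) to factor the induced map $c_a\to m_a$ as a morphism $c_a\to t'_a$ of $I$
followed by a morphism $t'_a\to m_a$ of $P$. Then $t'_a$ lies in $\cP$, and so
do its maps to $t_a$ and $t'_{a+1}$. We obtain compatible diagrams
$\{a<a+1\}\times[2]\to\cU$. They glue, since $[n]$ is the iterated pushout of
its consecutive edges. This proves the claim.

Applying the claim to the limit in $\cM$ of a finite diagram in $\cM'$, we
find a cone on that diagram in $\cM'$. We conclude by (F5).
\end{proof}

\begin{proof}[Proof of Theorem \ref{2th:descent}]
We construct a section of $B_{/z}\to B$. The inclusion of $\cP$ is a grid of
shape $(\cP,[0])$, so it gives a functor $\cP\to B$. As $z$ is final in $\cP$,
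this lifts to $\cP\simeq\cP_{/z}\to B_{/z}$.

Now consider $\beta\colon\Cpt_n\to\Fun([n]\times[n]^\triangleright,B)$. By
naturality of $\beta$, its restriction to the last column is the composite
$\Cpt_n\to\Fun([n],\cP)\to\Fun([n],B)$, which we have just lifted to
$\Fun([n],B_{/z})$. The last column contains the final object. So (F4) extends
this lift to a functor
$\Cpt_n\to\Fun([n]\times[n]^\triangleright,B_{/z})$, naturally in $[n]$.
Restricting to the diagonal of $[n]\times[n]$ gives a commutative square,
natural in $[n]$,
\[\xymatrix@R=1.4pc{\Cpt_n\ar[r]\ar[d]&\Fun([n],B_{/z})\ar[d]\\
X_n\ar[r]^-{\mathrm{unit}}&\Fun([n],B).}\]
Since $X_n$ is an $\infty$-groupoid and the right arrow is conservative, the
top arrow inverts all morphisms. By Lemma \ref{2le:cpt}, it descends to a map
$X\to\N(B_{/z})$ lifting the unit. By adjunction we get a section
$s\colon B\to B_{/z}$.

The constant grid with value $z$ is an object of $\Cpt_0$, and it shows that
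$s(z)\simeq\id_z$. Hence, for every object $b$, the space $\Map_B(b,z)$ is a
retract of the contractible space $\Map_{B_{/z}}(s(b),\id_z)$. So $z$ is final
in $B$.
\end{proof}

The next section uses the theorem for the following partially ordered sets.

\begin{notation}
Let $Q_n\subseteq[n]^2\times[n]^2$ consist of the $(v,h)$ with $v_1\le h_1$
and $h_2\le v_2$, with the product order. Let $P$ consist of the morphisms
that fix $h$, and $I$ of those that fix $v$. These data are functorial in
$[n]$, and so is the diagonal $[n]\to Q_n$, $a\mapsto((a,a),(a,a))$.
\end{notation}

\begin{corollary}\label{2co:Q}
The functor $\ac X(Q_n)\to Q_n$ is an equivalence.
\end{corollary}

\begin{proof}
Let $\Ar[n]=\{(a,b)\in[n]^2\mid a\le b\}$. Let $P$ consist of the morphisms
that fix $b$, and $I$ of those that fix $a$. Every morphism factors as
$(a,b)\to(a,b')\to(a',b')$. Pullbacks in $P$ are given by
$(\min(a,a'),b)$, and are pullbacks in $\Ar[n]$. So Theorem \ref{2th:descent}
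applies to $\Ar[n]$. (This case corresponds to \cite[Lemma 4.2]{LZ}; see also
\cite{RS}.) The map $(v,h)\mapsto((v_1,h_1),(h_2,v_2))$ identifies $Q_n$ with
$\Ar[n]\times\Ar[n]$, with $P$ and $I$ exchanged in the second factor. We
conclude by Remark \ref{2re:formal} and (F1).
\end{proof}

\section{Retraction onto Cartesian grids}\label{3ss}

In this section, we fix a pair $P,I$ in an $\infty$-category $\cC$ such that
\begin{enumerate}[(a),start=3]
\item every $(P,I)$-square has a gap map in $\cC$, which is truncated and lies
in $P\cap I$;
\item a Cartesian square of $\cC$ with right side in $P$ and bottom side in
$I$ is a $(P,I)$-square.
\end{enumerate}
Put $X=X(\cC)$. For $i\ge-2$, let $X^i_n\subseteq X_n$ consist of the grids
$x$ such that the square $x\circ(\sigma\times\tau)$ has $i$-truncated gap map
for all $\sigma,\tau\colon[1]\to[n]$. These form simplicial subspaces $X^i$,
with union $X$ by (c). The first one, $X^\cart=X^{-2}$, consists of the grids
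of Cartesian squares. Put $A^i=\ac(X^i)$.

\begin{theorem}\label{3th:retract}
For every $i\ge-2$, the functor $A^{-2}\to A^i$ admits a retraction.
\end{theorem}

\begin{construction}\label{3cs:tilde}
For $(v,h)\in Q_n$ we have $v\wedge h=(v_1,h_2)$ and $v\vee h=(h_1,v_2)$. So a
grid $x\in X_n$ gives the $(P,I)$-square on the left below. By (c) and (d) we
can form the Cartesian $(P,I)$-square on the right.
\begin{equation}\label{3eq:squares}
\vcenter{\xymatrix@=1.4pc{x(v\wedge h)\ar[r]\ar[d]&x(v)\ar[d]\\
x(h)\ar[r]&x(v\vee h)}}
\qquad\qquad
\vcenter{\xymatrix@=1.4pc{\widetilde x(v,h)\ar[r]\ar[d]&x(v)\ar[d]\\
x(h)\ar[r]&x(v\vee h)}}
\end{equation}
Thus $\widetilde x\colon Q_n\to\cC$ is the pointwise pullback of a cospan in
$\Fun(Q_n,\cC)$.

The cospan is natural in $x$ and $[n]$, and restriction along $Q_m\to Q_n$
preserves pointwise pullbacks. Hence the grids equipped with a pointwise
Cartesian completion of their cospan form a simplicial space, which maps to
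$X$ by an equivalence. In this way $x\mapsto\widetilde x$ is a map of
simplicial spaces $X\to\Map(Q_\bullet,\cC)$. Over $X^\cart$, the left square
of \eqref{3eq:squares} is such a completion, naturally in $x$ and $[n]$. So the
restriction of our map to $X^\cart$ is $x\mapsto x\circ\pi$, where
$\pi\colon Q_n\to[n]\times[n]$ is given by $\pi(v,h)=v\wedge h$.
\end{construction}

\begin{lemma}\label{3le:key}
The functor $\widetilde x$ carries $P$ into $P$ and $I$ into $I$. If
$x\in X^i_n$ with $i\ge-1$, then it carries each $(P,I)$-square of $Q_n$ to a
square with $(i-1)$-truncated gap map.
\end{lemma}

\begin{proof}
A morphism $(v,h)\to(v',h)$ factors through $(v'',h)$, where
$v''=(v_1,v'_2)$. Consider the diagrams
\[\xymatrix@=1.4pc{\widetilde x(v,h)\ar[r]\ar[d]&x(v)\ar[r]\ar[d]&x(v'')\ar[d]\\
x(h)\ar[r]&x(v\vee h)\ar[r]&x(v''\vee h)}
\qquad\qquad
\xymatrix@=1.4pc{\widetilde x(v'',h)\ar[r]\ar[d]&x(v'')\ar[d]\\
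\widetilde x(v',h)\ar[r]&x(v').}\]
The outer rectangle of the first is a $(P,I)$-square whose gap map is
$\widetilde x(v,h)\to\widetilde x(v'',h)$. This map lies in $P$ by (c). The
second is Cartesian because $v''\vee h=v'\vee h$. Its right side is in $P$ and
its bottom side is in $I$, so its left side is in $P$ by (d). Thus
$\widetilde x$ carries $P$ into $P$. The assertion for $I$ follows by
transposing $x$ and exchanging $P$ and $I$.

Now take a $(P,I)$-square of $Q_n$, with vertices $(v,h)$, $(v,h')$, $(v',h)$,
$(v',h')$. Its image under $\widetilde x$ is the fiber product of its images
under the three functors
\[(v,h)\mapsto x(v),\qquad(v,h)\mapsto x(h_1,v_2),\qquad(v,h)\mapsto x(h).\]
The first and third images have identities on two opposite sides, so they are
Cartesian. The second is the transpose of a square of $x$, so its gap map
$\gamma\colon m\to w$, where $m=x(v\vee h)$, is $i$-truncated. Since limits
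commute with limits, the gap map we seek is
\[x(v)\times_m x(h)\to x(v)\times_w x(h).\]
To see that it is $(i-1)$-truncated, we may apply $\Map(t,-)$ and work in
spaces. There it is a base change of the diagonal $m\to m\times_w m$, whose
fibers are path spaces in the fibers of $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{3th:retract}]
Let $i\ge-1$. By Lemma \ref{3le:key}, for $x\in X^i_n$, composition with
$\widetilde x$ is a map $X(Q_n)\to X^{i-1}$. This gives the first of the maps
\[X^i_n\to\Map(X(Q_n),X^{i-1})\xrightarrow{\ac}\Map(\ac X(Q_n),A^{i-1})
\xleftarrow{\sim}\Map(Q_n,A^{i-1})\to\Map([n],A^{i-1}).\]
The equivalence is Corollary \ref{2co:Q}, and the last map is restriction to
the diagonal. All are natural in $[n]$. We obtain $X^i\to\N(A^{i-1})$, hence a
functor $r_i\colon A^i\to A^{i-1}$.

We compute $r_i$ on $A^{-2}$. Give $[n]\times[n]$ its pair of vertical and
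horizontal morphisms. Then $\pi$ respects the pairs, and
$X([n]\times[n])\to\N([n]\times[n])=\Delta^n\times\Delta^n$ is an isomorphism.
For $x\in X^\cart_n$ we have $\widetilde x\simeq x\circ\pi$, so the map
$X(Q_n)\to X^{i-1}$ factors as
\[X(Q_n)\xrightarrow{X(\pi)}\Delta^n\times\Delta^n\xrightarrow{X(x)}
X^\cart\subseteq X^{i-1}.\]
Under Corollary \ref{2co:Q}, $\ac X(\pi)$ is $\pi$, which carries the diagonal
of $Q_n$ to the diagonal of $[n]\times[n]$. On the latter, $X(x)$ is the
simplex $x$ itself. These identifications are natural in $x$ and $[n]$. So
$X^\cart\subseteq X^i\to\N(A^{i-1})$ is the inclusion into $X^{i-1}$ followed
by the unit. In other words, $r_i$ is a functor under $A^{-2}$. The composite
$r_{-1}\circ\dots\circ r_i$ is the required retraction.
\end{proof}

\begin{corollary}\label{3co:final}
Suppose in addition that $P,I$ are wide subcategories of a subcategory
$\cU\subseteq\cC$ satisfying (a) and (b) of Theorem \ref{2th:descent}. Then a
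final object $z$ of $\cU$ is final in $\ac(X^\cart)$.
\end{corollary}

\begin{proof}
Every grid lies in $\cU$, so $X=X(\cU)$. By Theorem \ref{2th:descent},
$\varinjlim_iA^i\simeq\ac(X)\simeq\cU$. Fix an object $a$ of $A^{-2}$ and put
$M^i=\Map_{A^i}(a,z)$. By (F1), $\varinjlim_iM^i$ is contractible. So any map
$\partial\Delta^m\to M^{-2}$, $m\ge0$, extends to $\Delta^m$ after composition
with $M^{-2}\to M^i$ for some $i$. By Theorem \ref{3th:retract} the latter map
has a retraction, so the extension already exists in $M^{-2}$. Hence $M^{-2}$
is contractible.
\end{proof}

\section{The gluing theorem}\label{4ss}

In this section, we state the theorem of Liu and Zheng in general and deduce
it from Corollary \ref{3co:final}.

Let $\cC$ be an $\infty$-category and let $\{\cE_t\}_{t\in T}$ be a finite
family of sets of edges, each containing the degenerate edges. The
$T$-simplicial set $\cC^\cart_{\{\cE_t\}}$ has as $(n_t)$-simplices the maps
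$\prod_t\Delta^{n_t}\to\cC$ that send the edges in direction $t$ into $\cE_t$
and the squares in any two distinct directions to Cartesian squares. For
$L\subseteq T$, the functor $\delta^*_{T,L}$ reverses the directions in $L$ and
then takes the diagonal.

A set $\cE$ of edges is \emph{stable under composition} if it contains the
long edge of each $2$-simplex whose two short edges it contains. It is
\emph{stable under pullback by $\cF$} if it contains the left side of each
Cartesian square with right side in $\cE$ and bottom side in $\cF$. We write
$\cC_\cE$ for the simplicial subset of simplices with all edges in $\cE$.

\begin{theorem}[{\cite[Theorem 5.4]{LZ}}]\label{4th:main}
Let $\cC$ be an $\infty$-category and $K$ a finite set. Let
$\cE_0,\cE_1,\cE_2$ and $\cE_k$, $k\in K$, be sets of edges containing the
degenerate edges. Suppose that the following hold.
\begin{enumerate}
\item $\cE_0$ is stable under composition and contains $\cE_1$ and $\cE_2$.
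Each member of $\cE_0$ is a composite $p\circ q$ with $p\in\cE_1$ and
$q\in\cE_2$.
\item Each member of $\cE_1\cap\cE_2$ is truncated.
\item For $k\in K$, the set $\cE_k$ is stable under pullback by $\cE_1$.
\item For $k\in K$, pullbacks of members of $\cE_1$ along members of $\cE_k$
exist in $\cC$.
\item Each square with vertical sides in $\cE_1$ and horizontal sides in
$\cE_2$ has a gap map, which lies in $\cE_1\cap\cE_2$. Both $\cE_1$ and
$\cE_2$ are stable under composition, under pullback by each other, and under
pullback by $\cE_k$ for $k\in K$. Their intersection is stable under pullback
by $\cE_1\cup\cE_2$.
\item $\cC_{\cE_1}$ has pullbacks, and $\cC_{\cE_1}\to\cC_{\cE_0}$ preserves
them.
\end{enumerate}
Then, for each $L\subseteq K$, restriction to the diagonal of directions $1$
and $2$ is a categorical equivalence
\[g\colon\delta^*_{\{1,2\}\amalg K,L}\cC^\cart_{\cE_1,\cE_2,\{\cE_k\}_{k\in K}}
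\to\delta^*_{\{0\}\amalg K,L}\cC^\cart_{\cE_0,\{\cE_k\}_{k\in K}}.\]
\end{theorem}

An equivalence is a pullback of an identity along an identity, so $\cE_1$ and
$\cE_2$ contain all equivalences by (5). Thus $P=\cC_{\cE_1}$,
$I=\cC_{\cE_2}$, and $E=\cC_{\cE_0}$ are wide subcategories of $\cC$. By (3),
each $\cE_k$ is closed under equivalence of arrows.

\begin{notation}\label{4no:G}
Fix integers $n_k\ge0$, $k\in K$. Put $J=\prod_k\Delta^{n_k}$ and let $\infty$
denote its final vertex. A \emph{$K$-diagram} is a map $J\to\cC$ that is a
simplex of $\cC^\cart_{\{\cE_k\}_{k\in K}}$. A natural transformation is
\emph{Cartesian} if all its naturality squares are; by pasting, it suffices to
test this in the coordinate directions. Let $\cG\subseteq\Fun(J,\cC)$ be the
subcategory of $K$-diagrams and Cartesian transformations with components in
$E$. We give $\cG$ the pair formed by the morphisms with all components in
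$P$, respectively in $I$.
\end{notation}

\begin{lemma}\label{4le:slice}
Let $Y$ be an object of $\cG$ and put $z=Y(\infty)$.
\begin{enumerate}[(i)]
\item A Cartesian transformation of $K$-diagrams has all components in $P$,
$I$, or $E$ as soon as its component at $\infty$ is. A square in $\cG$ is
pointwise Cartesian as soon as it is Cartesian at $\infty$.
\item Evaluation at $\infty$ identifies $\cG_{/Y}$ with a full subcategory
$\cU$ of $E_{/z}$ containing $\id_z$.
\item If $u$ is an object of $\cU$ and $w\to u$ is a morphism of $P$, then
$w\to u\to z$ is an object of $\cU$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with a lifting property. Let $W$ be a $K$-diagram and let
$w\to W(\infty)$ be in $P$. Each $W(j)\to W(\infty)$ is a composite of members
of the $\cE_k$. By (4) and (5), the pullbacks
$W''(j)=W(j)\times_{W(\infty)}w$ exist and $W''(j)\to W(j)$ is in $P$. They
form a Cartesian transformation $W''\to W$. The edges of $W''$ in direction
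$k$ are in $\cE_k$ by (3), and its squares are Cartesian by pasting. So
$W''\to W$ is a morphism of $\cG$ lifting $w\to W(\infty)$.

(i) Let $W'\to W$ be a Cartesian transformation of $K$-diagrams. The
assertions for $P$ and $I$ follow from their stability under pullback by the
$\cE_k$. For $E$, factor the component at $\infty$ as
$W'(\infty)\to w\to W(\infty)$, with the first map in $I$ and the second in
$P$, and form $W''$ as above. The induced transformation $W'\to W''$ is
Cartesian, so its components are in $I$. Hence those of $W'\to W$ are in $E$.
Finally, a square in $\cG$ gives a cube from its value at $j$ to its value at
$\infty$, with four Cartesian side faces. The last assertion follows by
pasting.

(ii) Denote constant diagrams by underlining. The functor
$u\mapsto\underline u$ is right adjoint to evaluation at $\infty$. If $W\to Y$
is Cartesian, then $W\simeq Y\times_{\underline z}\underline{W(\infty)}$, so
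\[\Map_{\Fun(J,\cC)_{/Y}}(W',W)\simeq\Map_{\cC_{/z}}(W'(\infty),W(\infty))\]
for every $W'\to Y$. If both $W'$ and $W$ are objects of $\cG_{/Y}$, then any
map $W'\to W$ over $Y$ is Cartesian by pasting. By (i), it lies in $\cG$
exactly when its component at $\infty$ lies in $E$. This proves (ii), and
(iii) follows from the lifting property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{4th:main}]
We first remove the directions in $K$. In the situation of Notation
\ref{4no:G}, let $S_{m,n}$ be the set of maps $\Delta^m\times\Delta^n\to\cG$
that are grids with pointwise Cartesian squares. By the definitions,
\[S=\bigl(\cC^\cart_{\cE_1,\cE_2,\{\cE_k\}}\bigr)_{\bullet,\bullet,(n_k)},
\qquad\cG=\bigl(\cC^\cart_{\cE_0,\{\cE_k\}}\bigr)_{\bullet,(n_k)}.\]
So $g$ is the diagonal of a map of $(\{0\}\amalg K)$-simplicial sets which in
degree $(n_k)$ is $\delta^*S\to\cG$. Reversing the directions in $L$ changes
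only the simplicial operators in those directions. By Lemma
\ref{1le:diagonal} and (F2), it suffices to prove that $\delta^*S\to\cG$ is a
categorical equivalence for each $(n_k)$.

Next we pass from sets of grids to spaces of grids. Let
$D_{m,n}\subseteq\Map([m]\times[n],\cG)$ be the union of the components
containing the elements of $S_{m,n}$. For fixed $n$, the simplicial set
$S_{\bullet,n}$ is a subcategory of $\Fun(\Delta^n,\cG)$, because Cartesian
squares paste, and $\N(S_{\bullet,n})=D_{\bullet,n}$. By (F2) and Lemma
\ref{1le:diagonal}, the vertical arrows of
\[\xymatrix@R=1.3pc{\delta^*S\ar[r]\ar[d]&\cG\ar[d]\\
Z=\delta^*D\ar[r]&\N(\cG)}\]
are categorical equivalences. The bottom arrow is an equivalence in degree
$0$. By Lemma \ref{1le:slice}, it remains to show that $\id_Y$ is final in
$\ac(Z_{/Y})$ for each object $Y$ of $\cG$.

Let $z$ and $\cU\subseteq E_{/z}\subseteq\cC_{/z}$ be as in Lemma
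\ref{4le:slice}. Let $P_\cU,I_\cU\subseteq\cU$ be the inverse images of $P,I$.
By (F4), $Z_{/Y}$ consists of the grids in $\cG_{/Y}$ with pointwise Cartesian
squares. By Lemma \ref{4le:slice} (i) and (ii), it is therefore the simplicial
space $X^\cart$ of the pair $P_\cU,I_\cU$ in $\cC_{/z}$, and $\id_Y$
corresponds to the final object $\id_z$ of $\cU$.

We check the hypotheses of Corollary \ref{3co:final}. Pullbacks and
truncatedness in a slice are detected on underlying morphisms. So (a) follows
from (1), (b) from (6), (c) from (2) and (5), and (d) from (5), provided that
the objects these conditions produce lie in $\cU$. Each of them is either the
middle term of a factorization or a pullback, and maps to an object of $\cU$
by a morphism of $P$. It lies in $\cU$ by Lemma \ref{4le:slice} (iii).
Corollary \ref{3co:final} now shows that $\id_Y$ is final.
\end{proof}

\begin{proof}[Proof of Theorem \ref{0th:main}]
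We apply Theorem \ref{4th:main} with $K=\{3,\dots,k\}$ and $L=\emptyset$.
Conditions (1), (3), and (4) are given. Condition (2) holds because every
morphism of an ordinary category is $0$-truncated. Condition (5) follows from
admissibility: the gap map lies in $\cE_\alpha$, $\alpha=1,2$, because one of
the projections and its composite with the gap map both do.

For (6), let $u\to w\leftarrow u'$ be in $\cE_1$. The projections from
$u\times_wu'$ are in $\cE_1$. We must show, for $\alpha=0,1$, that a map
$t\to u\times_wu'$ whose two components are in $\cE_\alpha$ is itself in
$\cE_\alpha$. Factor it as $t\to t\times_wu'\to u\times_wu'$. The first map is
a section of a member of $\cE_1$, so it lies in $\cE_1$. The second is a
pullback of $t\to u$. It lies in $\cE_\alpha$, because $\cE_1$ and $\cE_2$ are
stable under pullback, and hence so is the set $\cE_0$ of their composites.
\end{proof}

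\begin{thebibliography}{HTT}

\bibitem[AF]{AF} D.~Ayala and J.~Francis, \emph{Fibrations of
$\infty$-categories}, High. Struct. \textbf{4} (2020), 168--265.

\bibitem[Cho]{Cho} C.~Chowdhury, \emph{Six-functor formalisms II: The
$\infty$-categorical compactification}, arXiv:2412.03231.

\bibitem[CLL]{CLL} B.~Cnossen, T.~Lenz, and S.~Linskens, \emph{Universality of
span 2-categories and the construction of 6-functor formalisms},
arXiv:2505.19192.

\bibitem[DK]{DK} A.~Dauser and J.~Kuijper, \emph{Uniqueness of six-functor
formalisms}, arXiv:2412.15780.

\bibitem[Del]{Del} P.~Deligne, \emph{Cohomologie \`a supports propres},
SGA~4, Expos\'e XVII, Lecture Notes in Math., vol.~305, Springer, 1973.

\bibitem[Fis]{Fis} W.~Fisher, \emph{Exchange theorems and coherent duality in
six functors}, arXiv:2607.12123.

\bibitem[JT]{JT} A.~Joyal and M.~Tierney, \emph{Quasi-categories vs Segal
spaces}, Contemp. Math. \textbf{431} (2007), 277--326.

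\bibitem[Jur]{Jur} B.~Juran, \emph{On orthogonal factorization systems and
double categories}, arXiv:2501.01363.

\bibitem[LZ]{LZ} Y.~Liu and W.~Zheng, \emph{Gluing restricted nerves of
$\infty$-categories}, arXiv:1211.5294. Numbering refers to the version dated
June 4, 2015.

\bibitem[LZ2]{LZ2} Y.~Liu and W.~Zheng, \emph{Enhanced six operations and base
change theorem for higher Artin stacks}, arXiv:1211.5948.

\bibitem[HTT]{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud.,
vol.~170, Princeton University Press, 2009.

\bibitem[Man]{Man} L.~Mann, \emph{A $p$-adic 6-functor formalism in
rigid-analytic geometry}, arXiv:2206.02022.

\bibitem[RS]{RS} G.~Raptis and W.~Steimle, \emph{The span-squares adjunction},
arXiv:2606.10052.

\bibitem[Rez]{Rez} C.~Rezk, \emph{A model for the homotopy theory of homotopy
theory}, Trans. Amer. Math. Soc. \textbf{353} (2001), 973--1007.

\end{thebibliography}

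\end{document}
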